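\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\GN}{\mathcal N}
\newcommand{\w}{\Delta}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\fA}{\mathsf A}
\newcommand{\fB}{\mathsf B}
\newcommand{\fC}{\mathsf C}
\newcommand{\fD}{\mathsf D}
\newcommand{\fS}{\mathsf S}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
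\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Groups whose orders are not divisible by a fourth power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas for the number of groups of order $n$ are known when $n$ is a product of at most four primes and when $n$ is cubefree. This paper gives a formula for every $n$ that is not divisible by the fourth power of a prime. From it we derive closed formulas for the orders $p^3q^2$ and $p^3qr$, which completes the enumeration for all products of at most five primes.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $\GN(n)$ be the number of isomorphism types of groups of order $n$. Many individual values of this function are known, see Besche-Eick-O'Brien \cite{BEO}, but there are few formulas that hold for whole families of orders; the book of Blackburn-Neumann-Venkataraman \cite{BNV} gives the background. The model for such formulas is a theorem of H\"older \cite{Hol}: if $n$ is squarefree, then
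\begin{equation}\label{holder}
\GN(n)=\sum_{d\mid n}\ \prod_{p\mid (n/d)}\frac{p^{a(p,d)}-1}{p-1},
\end{equation}
where $a(p,d)$ is the number of primes $q\mid d$ with $q\equiv1\bmod p$. Dietrich-Eick-Pan \cite[Theorem 2.1]{DEP} proved closed formulas for the orders $p^2q$, $p^3q$, $p^2q^2$ and $p^2qr$, which settled all products of at most four primes. Eick-Moede \cite{EM} treated the orders $p^kq$ with $k\leq5$. Recently, Dietrich-Jefferies \cite{DJ} extended \eqref{holder} to all cubefree orders.

Call $n$ \emph{quartic-free} if no fourth power of a prime divides it. We determine $\GN(n)$ for every quartic-free $n$, with no restriction on the number of primes, on parity, or on solvability. These orders include the four families of \cite{DEP} and all cubefree orders. They have density $90/\pi^4\approx 92\%$, against $83\%$ for the cubefree ones. Like \eqref{holder}, our formula is a sum of products over primes, and the number of summands is bounded in terms of the number of primes dividing $n$. If $n$ is coprime to $6$, then the sum runs over commuting pairs of permutations of at most three letters. In general it also involves the automorphisms and small characters of a finite list of groups that does not depend on $n$.

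Among the products of five primes, the order $p^5$ is classical, $p^4q$ is covered by \cite{EM}, and $p^2q^2r$, $p^2qrs$ and $pqrst$ are cubefree. For the two remaining types $p^3q^2$ and $p^3qr$ we evaluate our formula in closed form. The groups of order $p^3q^2$ were studied earlier by Tripp \cite{Tri} and Laue \cite{Lau}; we have made no comparison with their lists. Structure results for quartic-free groups with abelian Sylow subgroups are due to Kumar \cite{Kum}.

Several ideas in our proof have precedents. Counting invariant subgroups prime by prime inside a Cauchy-Frobenius average is also the pattern of the formula in \cite{DJ}. Coprime extensions were described as orbits of actions by Taunt \cite{Tau}, and Besche-Eick \cite{BE} combined a fixed list of small groups with an indeterminate prime. The cubefree enumeration rests on the fact that a solvable cubefree group is determined by its order and its Frattini quotient, which already fails for order $p^3$. We replace it by a fibre product decomposition, and we count modules rather than linear groups.

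Section~\ref{secMR} states the results and Section~\ref{secC} proves the formulas. Section~\ref{secE} discusses their evaluation and gives examples.

\section{Main results}\label{secMR}
\noindent Throughout, $n$ is quartic-free and $p,q,r$ are primes. As in \cite{DEP}, we put $\w_u^v=1$ if $v\mid u$ and $\w_u^v=0$ otherwise.

\subsection{Enumeration}
The formula needs three definitions. The first isolates the part of a group that is governed by the primes $2$ and $3$.

\begin{definition}
A \emph{core} for $n$ is a group $T$ of order dividing $n$ such that the solvable radical of $T$ is a $\{2,3\}$-group and $m=n/|T|$ satisfies $\gcd(m,216)\in\{1,8,27,216\}$. We write $m=\prod_p p^{e_p}$.
\end{definition}

The solvable cores are among the $345$ groups of order dividing $216$, and the other cores are listed in Lemma~\ref{lemCore}. If $n$ is coprime to $6$, then $T=1$ is the only core.

\begin{definition}\label{defFrame}
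Let $T$ be a core and $\alpha\in\Aut(T)$. Put $\Gamma=\langle\tau\rangle\ltimes T$ and $\Lambda=\langle\sigma\rangle\times\Gamma$, where $\sigma$ and $\tau$ have infinite order and $\tau$ induces $\alpha$ on $T$. Let $p\mid m$.
\begin{itemize}
\item A \emph{$p$-frame} is an action of $\Lambda$ on $\Omega=\{1,\ldots,k\}$, $k\geq0$, together with an irreducible $p$-modular Brauer character $\theta_\omega$ of each point stabiliser $T_\omega$, such that
\[\theta_{g\omega}(gxg^{-1})=\theta_\omega(x)\quad(g\in\Gamma)\qquad\text{and}\qquad\theta_{\sigma\omega}(x)=\theta_\omega(x^p),\]
and such that the \emph{degree} $\sum_\omega\theta_\omega(1)$ is at most $e_p$. If $p\leq3$, then we also require that $k=3$ and $\sigma$ acts as a $3$-cycle. The \emph{weight} of the frame is $1/k!$.
\item If $p\leq3$, then the \emph{block} of the frame is $\Omega$. If $p\geq5$, then the block is the unique nontrivial $T$-orbit, if there is one. For each frame with a block we introduce one further $p$-frame, its \emph{contraction}. This has the same degree, has weight $-1/k!$, and its $\Lambda$-set $\Omega$ is obtained by identifying all points of the block.
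\item The \emph{torus} of a $p$-frame is the group of all maps $u\colon\Omega\to\overline{\F}_p^{\,\ast}$ with $u(\sigma\omega)=u(\omega)^p$. It has one direct factor $C_{p^l-1}$ for each $l$-cycle of $\sigma$, and $\Gamma$ acts on it by permuting $\Omega$.
\end{itemize}
\end{definition}

\begin{definition}\label{defLocal}
Let $\FF=(\FF_p)_{p\mid m}$, where $\FF_p$ is a $p$-frame of degree $d_p$, weight $w(\FF_p)$ and torus $\TT(\FF_p)$. Put $\TT=\prod_{p\mid m}\TT(\FF_p)$. For a prime $p\mid m$ let
\begin{itemize}
\item $s_i$ be the number of $\Gamma$-invariant subgroups of order $p^i$ in $\TT$;
\item $z$ be the number of $\Gamma$-fixed elements of order $p$ in $\TT$;
\item $y$ be the number of pairs $(W,x)$, where $W\cong C_p^2$ is a $\Gamma$-invariant subgroup of $\TT$ and $x$ is either a $\Gamma$-invariant subgroup of order $p$ or a $\Gamma$-fixed element of order $p$ in $W$.
\end{itemize}
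The \emph{local factor} $c_p=c_p(\FF)$ is given by
\[
\begin{array}{c|cccc}
e_p-d_p&0&1&2&3\\\hline
e_p\leq2&\ 1\ &s_1&s_1+s_2&\\
e_p=3&1&\ 1+s_1\ &\ 2s_1+s_2+z\ &\ 2s_1+s_2+s_3+y.
\end{array}
\]
\end{definition}

For $p\geq5$, Lemma~\ref{lemTorus} expresses $c_p$ as an explicit polynomial in $p$. For $p\leq3$ every frame has $d_p=e_p$, so $c_p=1$. The following main theorem is proved in Section~\ref{secProof}.

\begin{theorem}\label{thmMain}
Let $n$ be quartic-free.
\begin{itemize}
\item[a)] The number of groups of order $n$ is
\[\GN(n)=\sum_T\frac1{|\Out(T)|}\sum_{\alpha}\sum_{\FF}\ \prod_{p\mid m}w(\FF_p)\,c_p(\FF),\]
where $T$ runs over the isomorphism types of cores for $n$, $\alpha$ over representatives of the elements of $\Out(T)$, and $\FF$ over all tuples of $p$-frames, contractions included.
\item[b)] If $n=\prod_pp^{e_p}$, then the number of nilpotent-by-abelian groups of order $n$ is
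\[\sum_{\FF}\ \prod_{p\mid n}\frac{c_p(\FF)}{d_p!}.\]
Here $T=1$, and for every $p\mid n$, including $2$ and $3$, the frame $\FF_p$ runs over all commuting pairs $(\sigma,\tau)$ in $\Sym_{d_p}$ with $0\leq d_p\leq e_p$. If $n$ is coprime to $6$, then this number is $\GN(n)$.
\end{itemize}
\end{theorem}

For squarefree $n$, part b) is \eqref{holder} term by term.

\subsection{Products of five primes}
Fix $p$. For positive integers $u,v$ write $u_i=\w_u^{p^i}$ and $v_i=\w_v^{p^i}$, and let $x\ne p$ be an odd prime. We abbreviate
\begin{align*}
\fA(u)&=(p+5)u_1+2u_2+u_3,\\
\fB(u,v)&=(2p^2+5p-3)u_1v_1+(2p-1)(u_1v_2+u_2v_1)\\
&\quad+(p-1)\big((2p+1)u_2v_2+u_1v_3+u_3v_1+p(u_2v_3+u_3v_2)+p^2u_3v_3\big),\\
\fC(x)&=\tfrac16(x^2+13x+30+4\w_{x-1}^3)\w_{p-1}^x+2\w_{p+1}^x+\w_{p^3-1}^x.
\end{align*}
In this notation, \cite[Theorem 2.1b)]{DEP} reads $\GN(p^3q)=5+\fA(q-1)+\fC(q)$ for odd $p$ and $q$. The next theorem is proved in Sections~\ref{secPrep}--\ref{secp3qr}.

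\begin{theorem}\label{thmFive}
Let $p,q,r$ be distinct primes.

\smallskip\noindent{\rm a)} {\bf Order $p^3q^2$:}
\begin{itemize}
\item $\GN(72)=50$, and $\GN(8q^2)=42+10\w_{q-1}^4+8\w_{q-1}^8+2\w_q^7$ for $q>3$.
\item $\GN(4p^3)=38+18\w_{p-1}^4+7\w_p^3$ for $p>2$.
\item If $p,q>2$, then
\begin{align*}
\GN(p^3q^2)={}&10+2\fC(q)+\tfrac16(q^4+q^3+13q^2+12q+17+4\w_{q^2-q}^3)\w_{p-1}^{q^2}+2\w_{p+1}^{q^2}+\w_{p^3-1}^{q^2}\\
&+\tfrac12(2p^2+11p+31)\w_{q-1}^p+\tfrac12(2p^2+3p+11)\w_{q-1}^{p^2}+\tfrac12(p^3+p^2+4)\w_{q-1}^{p^3}\\
&+\tfrac12(p+11)\w_{q+1}^p+2\w_{q+1}^{p^2}+\w_{q+1}^{p^3}.
\end{align*}
\end{itemize}

\noindent{\rm b)} {\bf Order $p^3qr$ with $q<r$:}
\begin{itemize}
\item $\GN(120)=47$ and $\GN(168)=57$.
\item If $q=2$, then
\begin{align*}
\GN(p^3qr)={}&30+(4p+18)\w_{r-1}^p+6\w_{r-1}^{p^2}+2\w_{r-1}^{p^3}\\
&+\tfrac13(4r^2+28r+57+4\w_{r-1}^3)\w_{p-1}^r+9\w_{p+1}^r+2\w_{p^3-1}^r.
\end{align*}
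\item In all other cases
\begin{align*}
\GN(p^3qr)={}&5+\fA(q-1)+\fA(r-1)+\fB(q-1,r-1)+\fC(q)+\fC(r)+\fD\\
&+\w_{r-1}^p\big(\tfrac12(2p+q+7)\w_{p-1}^q+\w_{p+1}^q\big)+\w_{r-1}^{p^2}\w_{p-1}^q+\w_{r-1}^q\big(5+\fA(r-1)\big)\\
&+(q-1)\w_{r-1}^q\big(\tfrac16(q^2+13q+28)\w_{p-1}^q+\w_{p+1}^q+\tfrac13\w_{p^3-1}^q\big)\\
&+\tfrac12(q-1)\w_{r-1}^{pq}\big((2p+q+6)\w_{p-1}^q+\w_{p+1}^q\big)+(q-1)\w_{r-1}^{p^2q}\w_{p-1}^q\\
&+\w_q^3\big(2\w_p^2+\w_{r-1}^3\w_{p^3-1}^r\big),
\end{align*}
where
\begin{align*}
\fD={}&\tfrac16\big((q^2+q+1)(r^2+r+1)+12qr+15(q+r)+39+2(1+2\w_{q-1}^3)(1+2\w_{r-1}^3)\big)\w_{p-1}^{qr}\\
&+(q+2)\w_{p-1}^q\w_{p+1}^r+(r+2)\w_{p+1}^q\w_{p-1}^r+2\w_{p+1}^{qr}+\w_{p^3-1}^{qr}.
\end{align*}
\end{itemize}
\end{theorem}

\subsection{Polynomial behaviour}
It was observed in \cite{DEP} that the four formulas proved there are generalised PORC functions. In Section~\ref{secE} we extend this to all quartic-free factorisation types.

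\begin{corollary}\label{corPORC}
Let $n$ range over the quartic-free integers with $k$ prime divisors $p_1,\ldots,p_k$ and fixed exponents. The formula in Theorem~\ref{thmMain}{\rm a)} has at most $C^k$ summands, where $C$ is an absolute constant. Moreover, $\GN(n)$ is a polynomial in $p_1,\ldots,p_k$ once the following finite data are fixed:
\begin{itemize}
\item the residues of the $p_i$ modulo $7560$;
\item which of $p_j,p_j^2,p_j^3$ divide which of the numbers $p_i-1$, $p_i+1$, $p_i^2+p_i+1$ and $p_i-p_l$;
\item which of the groups $A_7$, $J_1$ and $\PSL_2(p_i^f)$, $f\leq3$, have order dividing $n$, and the exponents of the $p_j$ in these orders.
\end{itemize}
\end{corollary}

\section{Counting results}\label{secC}
\noindent We first evaluate the local factors. We then encode a group of order $n$ by a core $T$, a $T$-module $E$ with some markings, and one module for each prime. Frames will count these modules, and $E$ will be embedded into the torus. For a finite abelian group $E$ we write $E=E_p\times E_{p'}$, with $E_p$ the Sylow $p$-subgroup, and $E[k]$ for the subgroup of elements of order dividing $k$.

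\subsection{Counting subgroups of tori}
Let $\FF$ be as in Definition~\ref{defLocal}, let $\Omega_q$ be the $\Lambda$-set of $\FF_q$, and let $p\geq5$. For $i=1,2,3$ put
\[U_i=\bigoplus_q\{u\colon\Omega_q\to\F_p\ :\ u(\sigma\omega)=q\,u(\omega)\text{ for all }\omega\},\]
where $q$ runs over the primes $q\mid m$ with $p^i\mid(q+1)(q^3-1)$. For an irreducible $\F_p\Gamma$-module $\chi$ let $a_i=a_i(\chi)$ be its multiplicity in $U_i$, and let $Q=|\mathrm{End}_\Gamma(\chi)|$. Write $[a]=(p^a-1)/(p-1)$, and let $\binom{a}{i}_p$ be the Gaussian binomial coefficient.

\begin{lemma}\label{lemTorus}
For $i\leq 3$, the number $s_i$ is the coefficient of $x^i$ in $\prod_\chi h_\chi(x)$, where $\chi$ runs over the distinct constituents of $U_1$. Here $h_\chi=1+\frac{Q^{a_1}-1}{Q-1}x^2$ if $\dim\chi=2$, and otherwise $\dim\chi=1$ and
\[h_\chi=1+[a_1]x+\Big(\tbinom{a_1}2_p+p^{a_1-1}[a_2]\Big)x^2+\Big(\tbinom{a_1}3_p+p^{a_1-2}[a_1-1][a_2]+p^{a_1+a_2-2}[a_3]\Big)x^3.\]
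If $a$ is the multiplicity of the trivial module in $U_1$, then
\[z=p^a-1\qquad\text{and}\qquad y=z(s_1-p^{a-1})+\sum_{\dim\chi=1}[a_1(\chi)]\big(s_1-p^{a_1(\chi)-1}\big).\]
\end{lemma}
\begin{proof}
The prime $p$ divides at most one of $q-1$, $q+1$ and $q^2+q+1$. So if $\TT(\FF_q)_p\neq1$, then it is homocyclic, and its exponent is the $p$-part of $(q+1)(q^3-1)$. Hence $\TT[p^i]/\TT[p^{i-1}]\cong U_i$. The constituents of $U_i$ occur in permutation modules of degree at most $3$, so they have dimension at most $2$.

Since $\Gamma$ acts as a $\{2,3\}$-group, every invariant subgroup of $\TT_p$ is the product of its isotypic components. If $\dim\chi=2$, then a nontrivial component of order at most $p^3$ is irreducible, which gives $h_\chi$. If $\dim\chi=1$, then $\Gamma$ acts by scalars on the $\chi$-component, so all its subgroups are invariant. Counting generating tuples shows that the terms of $h_\chi-1$ are the numbers of its subgroups $C_p$, $C_p^2$, $C_{p^2}$, $C_p^3$, $C_{p^2}\times C_p$ and $C_{p^3}$. Finally, an invariant line $U$ of type $\chi$ lies in as many invariant planes as $\TT[p]/U$ has invariant lines, namely $s_1-p^{a_1(\chi)-1}$.
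\end{proof}

\subsection{Cores}
A non-abelian simple group has order divisible by $4$, and by the Brauer-Suzuki Theorem its Sylow $2$-subgroups are not quaternion. So if its order is quartic-free, then they are abelian or dihedral. By Walter \cite{Wal} and Gorenstein-Walter \cite{GW}, the group is then $\PSL_2(s)$, $A_7$, $J_1$, or of Ree type. The last case is excluded because the order would be divisible by $3^9$. The remaining groups have order divisible by $12$ and Schur multiplier of order dividing $6$. Their outer automorphism groups are abelian $\{2,3\}$-groups of order at most $6$, since $s$ is at most the cube of a prime; see \cite{Atlas}.

\begin{lemma}\label{lemCore}
The non-solvable cores for $n$ correspond to the triples $(L,K,\psi)$, where $L$ is one of
\[\PSL_2(s),\ \SL_2(s)\quad(s\geq5),\qquad 3.A_6,\quad A_7,\quad 3.A_7,\quad J_1\]
with $|L|$ dividing $n$, the group $K$ has order $\gcd(n/|L|,216)$, and $\psi\in\Hom(K,\Out(L))$ is taken up to $\Aut(K)$. The core $T$ is the unique extension with normal subgroup $L$, quotient $K$ and coupling $\psi$, and $|K|$ divides $18$. The map $\Aut(T)\to\Out(L)\times\Aut(K)$ has image $\Out(L)\times\{\beta:\psi\beta=\psi\}$, and its kernel consists of inner automorphisms.
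\end{lemma}
\begin{proof}
Let $R$ be the solvable radical of a non-solvable core $T$, and let $L$ be the last term of its derived series. As $16\nmid n$, there is just one non-abelian composition factor $S$, so $S\leq T/R\leq\Aut(S)$. Since $12$ divides $|S|$, the orders of $R$ and $K=T/L$ divide $18$. Thus $\Aut(R)$ is solvable, $L$ centralises $R$, and $L$ is a perfect central extension of $S$. Those of quartic-free order are as listed.

If $Z(L)\ne1$, then $|Z(L)|\in\{2,3\}$ and $|Z(L)|^3$ divides $|L|$. So $|K|$ is always coprime to $|Z(L)|$, and $H^i(K,Z(L))=0$ for $i\geq1$. Therefore each coupling is realised by exactly one equivalence class of extensions, see \cite[Section IV.6]{Bro}, and an automorphism that is trivial on $L$ and $K$ is inner. The claims follow because $\Out(L)\leq\Out(S)$ is abelian.
\end{proof}

For a group $G$ with solvable radical $R$, let $M(G)$ be the smallest normal subgroup of $R$ whose quotient is a $\{2,3\}$-group. It is characteristic in $G$ and has no nontrivial $\{2,3\}$-quotient.

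\begin{lemma}\label{lemM}
Let $|G|=n$ and $M=M(G)$, and let $F$ be the Fitting subgroup of $M$. Then $E=M/F$ is abelian of order coprime to $6$. If $p\leq3$ divides $|M|$, then $M$ has a normal Sylow subgroup $C_p^3$ on which $E$ acts irreducibly. In particular, $G/M$ is a core.
\end{lemma}
\begin{proof}
Let $V$ be a chief factor of $M$ of $p$-power order, and let $Y$ be the group induced by $M$ on an irreducible summand of the semisimple module $V\otimes\overline\F_p$. Suppose that this summand has dimension $d\in\{2,3\}$. As $Y$ has no nontrivial $\{2,3\}$-quotient, it is primitive, so its abelian normal subgroups are scalar. Let $N/Z(Y)$ be a chief factor of $Y$. Then $Z(N)=Z(Y)$, so $N$ has class $2$, and $N$ is irreducible because $d$ is prime. This forces $|N:Z(Y)|=d^2$. But $\GL_2(d)$ is a $\{2,3\}$-group, so $Y$ centralises the non-cyclic chief factor $N/Z(Y)$, which is absurd.

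Hence $M'$ centralises every chief factor of $M$, so $M'\leq F$. Also $|M/M'|$ is coprime to $6$. If $p\leq 3$ and $P\ne1$ is a Sylow $p$-subgroup of $M$, then $P\leq F$. Since $P$ is not a direct factor of $M$, the group $E$ acts nontrivially on $P/\Phi(P)$. Among the groups $\GL_d(p)$ with $d,p\leq3$, only $\GL_3(2)$ and $\GL_3(3)$ have elements of prime order greater than $3$. These have order $7$ and $13$, and they act irreducibly.
\end{proof}

\begin{lemma}\label{lemSplit}
Let $T$ be a core, let $p\mid m$, and let $H=T\ltimes A$ with $A$ an abelian $p'$-group. If a group has a normal subgroup $P$ of order dividing $p^{e_p}$ with quotient $H$, then $P$ has a complement, and all complements are conjugate under $P$.
\end{lemma}
\begin{proof}
If $p\nmid|T|$, then this is the Schur-Zassenhaus Theorem. Otherwise $p\geq5$, the core is non-solvable, and $|P|\leq p^2$. Let $N$ be the solvable radical of $H$ and let $S=N_1/N$ be the socle of $H/N$. Both $|N|$ and $|H:N_1|$ are coprime to $p$, so $H^i(H,P)$ embeds into $H^i(N_1,P)\cong H^i(S,C_P(N))$. The group $S$ acts trivially on $C_P(N)$, because $\SL_2(p)$ has a unique involution and thus no non-abelian simple subgroup. As $S$ is perfect with multiplier coprime to $p$, these cohomology groups vanish for $i=1,2$.
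\end{proof}

\subsection{Separating the primes}
Let $T$ be a core and let $E$ be a $T$-module of order dividing $m$. For $p\mid m$ put $H_p=T\ltimes E_{p'}$. A \emph{cover} of $E_p$ is a group $P$ of order $p^{e_p}$ with an action of $H_p$ and an $H_p$-equivariant epimorphism $f\colon P\to E_p$. Isomorphisms of covers are $H_p$-isomorphisms that commute with the maps to $E_p$. We let $E$ act on $P$, and on any $H_p$-module, through its projection onto $E_{p'}$.

A \emph{system} over $T$ consists of $E$ and an isomorphism class of covers $(P_p,f_p)$ of $E_p$ for each $p\mid m$, such that
\begin{itemize}
\item[(S1)] $\bigcap_{p\mid m}C_E(P_p)=1$;
\item[(S2)] if $p\leq3$ divides $m$, then $E_p=1$ and $P_p\cong C_p^3$ is irreducible under $E$.
\end{itemize}
Two systems are \emph{equivalent} if one is carried to the other by an isomorphism $T\ltimes E\to T\ltimes\tilde E$ that maps $T$ to $T$ and $E$ to $\tilde E$.

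\begin{proposition}\label{propSys}
The isomorphism types of groups $G$ of order $n$ with $G/M(G)\cong T$ correspond bijectively to the equivalence classes of systems over $T$. If we take $T=1$ and $m=n$ and omit {\rm(S2)}, then we obtain the nilpotent-by-abelian groups of order $n$ instead.
\end{proposition}
\begin{proof}
Given $E$ and any covers, put $X=T\ltimes E=H_p\ltimes E_p$ and $G_p=H_p\ltimes P_p$. Each $f_p$ induces an epimorphism $G_p\to X$. Let $G\leq\prod_pG_p$ be the fibre product over $X$, that is, the group of tuples whose entries have the same image in $X$; if $m=1$, then let $G=X$. The map $G\to X$ has kernel $F=\prod_p\ker f_p$, so $|G|=n$. Let $M$ be the preimage of $E$.

We claim that the preimage of $C=\bigcap_pC_E(P_p)$ is the Fitting subgroup of $M$. The preimage of $C$ in $G_p$ is $C_{p'}\times f_p^{-1}(C\cap E_p)$, so the preimage in $G$ is nilpotent. Conversely, for $p\neq q$ the image of $O_q(M)$ in $E_{p'}\ltimes P_p$ is a normal $q$-subgroup. It therefore lies in $E_{p'}$ and centralises $P_p$, so $O_q(M)$ maps into $C$. This proves the claim, and (S1) says precisely that $F$ is the Fitting subgroup of $M$. If (S2) holds, then $|M/M'|$ is coprime to $6$, and $M=M(G)$ because $T$ is a core. Equivalent systems clearly give isomorphic groups.

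Now let $G$ be given, with $M,F,E$ as in Lemma~\ref{lemM}. Applying Lemma~\ref{lemSplit} to each $E_p$, we see that $E$ has a complement in $X=G/F$, unique up to conjugacy. So we may write $X=T\ltimes E$. Put $G_p=G/O_{p'}(F)$, let $P_p\leq G_p$ be the preimage of $E_p$, and let $f_p$ be the natural map. By Lemma~\ref{lemSplit}, applied to $G_p$ and to $X$, there is a complement to $P_p$ in $G_p$ that maps onto $H_p\leq X$. This makes $(P_p,f_p)$ a cover. Another such complement is conjugate to the first under $P_p$. It gives an isomorphic cover, as inner automorphisms of $P_p$ preserve $f_p$.

Since $F$ is nilpotent, $G$ is the fibre product of the $G_p$ over $X$. Hence (S1) holds by the claim, and (S2) holds by Lemma~\ref{lemM}. The subgroups $M$ and $F$ are characteristic, so the equivalence class of this system depends only on the isomorphism type of $G$. The two constructions are mutually inverse. For the last statement use $M=G$ in place of $M(G)$; all splittings are then coprime.
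\end{proof}

\subsection{Covers}\label{secCov}
Fix $p$ and $e\leq3$. Let $H$ be a finite group such that either $p\nmid|H|$, or $e\leq2$ and $H$ has no composition factor of order $p$. By Lemma~\ref{lemCore}, this holds for $H=H_p$ and $e=e_p$.

If an $H$-module of order dividing $p^e$ is not irreducible, then $H$ acts on it as a $p'$-group, since in the second case the induced group is solvable. The group ring of a $p'$-group over the $p$-adic integers is a direct sum of matrix rings over unramified extensions. So the $H$-modules of order dividing $p^e$ are exactly the direct sums, of such an order, of modules $W^{(i)}$, and the summands are unique up to isomorphism. Here $W$ is irreducible, and $W^{(i)}$ is the unique homocyclic module of exponent $p^i$ with $W^{(i)}/pW^{(i)}\cong W$.

\begin{definition}
Let $D$ be an $H$-module of $p$-power order and $0\leq j\leq e$. A \emph{marking of size $j$} of $D$ is one of the following labels:
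\begin{itemize}
\item $(1)$, if $|D|=p^j$;
\item $(2)$, if $D$ is cyclic and $1<|D|<p^j$;
\item $(3,U)$, if $j=3$, $D\cong C_p^2$, and $U$ is a submodule of order $p$;
\item $(4,b)$, if $e=3$, $j\geq1$, $D\cong C_p^{j-1}$, and $b\in D$ is fixed by $H$;
\item $(5)$, if $j=3$ and $|D|=p$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemCov}
The isomorphism classes of covers $(P,f)$ of $D$ with $|P|=p^e$ correspond bijectively to the pairs consisting of a marking of $D$, of some size $j$, and an isomorphism class of $H$-modules $V$ of order $p^{e-j}$. The bijection is compatible with isomorphisms of the pair $(H,D)$. An element of $C_H(D)$ centralises $P$ if and only if it centralises $V$.
\end{lemma}
\begin{proof}
\emph{{\bf Case 1:} $P$ is abelian.} Write $P=V\oplus B$, where $f(V)=0$ and no nonzero direct summand of $B$ lies in $N=\ker f|_B$. The map $B\to D$ is the right minimal version of $f$. It is unique up to isomorphism by \cite[Section I.2]{ARS}, and then so is $V$. Let $|B|=p^j$. If $N=0$, then we assign the marking $(1)$.

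Suppose $N\neq0$. A simple submodule that is not contained in $pB$ is a direct summand, so $N[p]\leq pB$. Hence $B$ is cyclic or isomorphic to $C_{p^2}\times C_p$. If $B$ is cyclic, then $D\ne0$, the module $B$ is determined by $D$ and $j$, and all automorphisms of $D$ lift to $B$. This gives one class, with marking $(2)$.

In the other case $N[p]=pB$, so $N$ is cyclic. A cyclic submodule of order $p^2$ would be a direct summand, so $N=pB$ and $D\cong C_p^2$. We assign $(3,U)$ with $U=f(B[p])$. If $D=U\oplus W$, then the preimage of $W$ in $B$ is $W^{(2)}$, and a complement to $pB$ in $B[p]$ maps isomorphically onto $U$. So $B\to D$ is isomorphic to the natural map $U\oplus W^{(2)}\to U\oplus W$, and each $U$ occurs exactly once.

\smallskip\noindent\emph{{\bf Case 2:} $P$ is non-abelian.} Here $e=3$ and $p\nmid|H|$. Put $W=P/P'$. The map $\Aut(P)\to\GL(W)$ has a $p$-group as kernel, and its image is the stabiliser of a vector $b_P\in W$; see \cite[Theorem 1]{Win}. We have $b_P=0$ for $Q_8$ and for the group of odd exponent $p$, and $b_P\neq0$ for $D_8$ and for the group of odd exponent $p^2$. Fix one copy of each $P$ and one such vector. By the Schur-Zassenhaus Theorem, an action of $H$ on $W$ that fixes $b_P$ lifts to $P$, uniquely up to conjugation by the kernel. So the covers correspond to the isomorphism classes of triples $(W,b,f)$, where $W\cong C_p^2$ is an $H$-module, $b\in W$ is fixed, and $f\colon W\to D$ is an epimorphism.

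If $D=0$, then we assign $(4,0)$ with $j=1$. We put $V=W$ if $b=0$, and $V=(W/\langle b\rangle)^{(2)}$ otherwise. Every module of order $p^2$ arises exactly once in this way.

If $|D|=p$, then $W\cong\ker f\oplus D$. There is one class with $0\neq b\in\ker f$; we assign to it $(5)$ and $V=0$. In every other class the complement $D$ can be chosen to contain $b$, so the class is determined by $V=\ker f$ and $f(b)$. We assign $(4,f(b))$ with $j=2$.

If $|D|=p^2$, then $f$ is an isomorphism, and we assign $(4,f(b))$ with $j=3$ and $V=0$.

\smallskip
All these assignments are natural in $(H,D)$. The last claim is clear if $P$ is an irreducible module. Otherwise it follows from coprime action: every composition factor of $V$ occurs in $P/\Phi(P)$, and every nontrivial composition factor of $P/\Phi(P)$ occurs in $V$ or in $D$.
\end{proof}

\subsection{Counting modules}
Fix $T$, $\alpha$ and $p\mid m$, and let $E$ be a $\Gamma$-module of order dividing $m$. Then $\tau$ acts on $H_p$, and hence on the isomorphism classes of $H_p$-modules. If $p\leq3$, then we call an $H_p$-module \emph{admissible} if it has order $p^3$ and is irreducible under $E$. If $p\geq5$, or in the setting of Theorem~\ref{thmMain}b), then every module is admissible.

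\begin{lemma}\label{lemMod}
Let $d\leq e_p$ and $C\leq E$. The number of $\tau$-fixed isomorphism classes of admissible $H_p$-modules $V$ with $|V|=p^d$ and $C_E(V)=C$ is
\[\sum w(\FF_p)\,\big|\{\varphi\in\Hom_\Gamma(E,\TT(\FF_p)):\ker\varphi=C\}\big|,\]
where the sum runs over the $p$-frames $\FF_p$ of degree $d$.
\end{lemma}
\begin{proof}
Let $I$ be the set of irreducible Brauer characters of $H_p$. The group $Z=\Lambda/T\cong\Z^2$ acts on $I$, with $\sigma$ acting as the Frobenius map. The irreducible $\F_pH_p$-modules correspond to the $\sigma$-orbits. By Section~\ref{secCov}, a $\tau$-fixed module is therefore given by one partition for each $Z$-orbit $O\subseteq I$. Fix a character $\chi=\sum_On_O\sum_{\eta\in O}\eta$ of degree $d$. The number of $\tau$-fixed modules $V$ whose composition factors afford $\chi$ is $\prod_O\mathrm{part}(n_O)$, where $\mathrm{part}$ is the partition function.

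The \emph{mass} of a class of structures on finite sets is the sum of $1/|\Aut|$ over the isomorphism types. Equivalently, each such structure on $\{1,\ldots,k\}$ is counted with weight $1/k!$. Consider the finite $Z$-sets $Y$ with a $Z$-map $\iota\colon Y\to I$ such that $\sum_{x\in Y}\iota(x)=\chi$. The part of $Y$ above $O$ is induced from a single fibre. This fibre is a set of size $n_O$ with an arbitrary action of a point stabiliser, which is again isomorphic to $\Z^2$. The group $\Sym_k$ has $k!\,\mathrm{part}(k)$ commuting pairs, so the pairs $(Y,\iota)$ have mass $\prod_O\mathrm{part}(n_O)$.

Let $\hat E=\Hom(E,\overline\F_p^{\,\ast})$, with $\sigma$ acting as the $p$-th power. Let $J$ be the $\Lambda$-set of pairs $(\lambda,\theta)$, where $\lambda\in\hat E$ and $\theta$ is an irreducible Brauer character of $T_\lambda$. By Clifford theory, inducing $\theta\lambda$ from $T_\lambda\ltimes E_{p'}$ gives a surjective $\Lambda$-map $J\to I$ whose fibres are the $T$-orbits. The constructions $\Omega=Y\times_IJ$ and $Y=\Omega/T$ are mutually inverse and preserve automorphism groups. They match the pairs $(Y,\iota)$ with the finite $\Lambda$-sets $\Omega$ carrying a $\Lambda$-map $\omega\mapsto(\lambda_\omega,\theta_\omega)\in J$ that is injective on each $T$-orbit.

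Such a structure on $\{1,\ldots,k\}$ is an uncontracted frame together with a $\Lambda$-map $\lambda\colon\Omega\to\hat E$ that is injective on each $T$-orbit, except that the extra condition for $p\leq3$ has not yet been imposed. The restriction of $\chi$ to $E_{p'}$ is $\sum_\omega\theta_\omega(1)\lambda_\omega$. Hence the frame has degree $d$, and $C_E(V)=\bigcap_\omega\ker\lambda_\omega$. Moreover, a module $V$ of order $p^3$ is irreducible under $E$ exactly when $k=3$, $\sigma$ is a $3$-cycle and $\lambda$ is injective. So in all cases we have to count, with weight $1/k!$, the uncontracted frames together with a $\Lambda$-map $\lambda$ that is injective on the block (if any) and satisfies $\bigcap_\omega\ker\lambda_\omega=C$.

A block is a transitive $\Lambda$-set of prime size, so $\lambda$ is either injective or constant on it. The maps that are constant on the block are those defined on the contraction, and its negative weight removes them. Finally, the rule $\varphi(x)(\omega)=\lambda_\omega(x)$ identifies the $\Lambda$-maps $\lambda$ with the $\Gamma$-homomorphisms $\varphi\colon E\to\TT(\FF_p)$, and $\ker\varphi=\bigcap_\omega\ker\lambda_\omega$.
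\end{proof}

\subsection{Group enumeration}\label{secProof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
a) By Lemma~\ref{lemM}, it suffices to count the groups with $G/M(G)\cong T$ for a fixed core $T$. A \emph{marked module} is a $T$-module $E$ of order dividing $m$ with a marking of each $E_p$, say of size $e_p-d_p$. Let $\mathcal V(E)$ be the set of tuples $(V_p)_{p\mid m}$ of isomorphism classes of admissible $H_p$-modules with $|V_p|=p^{d_p}$ and $\bigcap_pC_E(V_p)=1$. Let $\mathcal Z$ be the set of pairs $(E,v)$ with $v\in\mathcal V(E)$, taken up to isomorphisms of marked $T$-modules.

The group $\Aut(T)$ acts on $\mathcal Z$, and inner automorphisms act trivially. By Proposition~\ref{propSys} and Lemma~\ref{lemCov}, our groups correspond to the orbits. By the Cauchy-Frobenius Lemma it is enough to show that $\alpha$ has $\sum_\FF\prod_pw(\FF_p)c_p(\FF)$ fixed points on $\mathcal Z$.

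Let $A_\alpha(E)$ be the set of group automorphisms $\beta$ of $E$ that preserve the markings and satisfy $\beta(tx)=\alpha(t)\beta(x)$ for $t\in T$ and $x\in E$. This set is empty or a coset of the group $A_1(E)$. The Cauchy-Frobenius Lemma for cosets gives
\[|\mathcal Z^\alpha|=\sum_E\frac1{|A_1(E)|}\sum_{\beta\in A_\alpha(E)}|\mathcal V(E)^\beta|,\]
where $E$ runs over the isomorphism types of marked modules. Letting $\tau$ act as $\beta$ turns $E$ into a $\Gamma$-module. By Lemma~\ref{lemMod}, applied to each $p$,
\[|\mathcal V(E)^\beta|=\sum_\FF\Big(\prod_pw(\FF_p)\Big)\,\big|\{\text{injective $\Gamma$-homomorphisms }E\to\TT\}\big|,\]
where $\FF$ runs over the tuples with degrees $d_p$.

Now fix $\FF$. An injective $T$-homomorphism $E\to\TT$ is a $\Gamma$-homomorphism for at most one $\beta\in A_\alpha(E)$, and there is such a $\beta$ exactly when the image and its markings are $\tau$-invariant. Each marked image arises from $|A_1(E)|$ embeddings. Summing over $\beta$ and $E$, we find that the coefficient of $\prod_pw(\FF_p)$ is the number of $\Gamma$-invariant subgroups of $\TT$ of order dividing $m$, together with $\Gamma$-invariant markings of sizes $j=e_p-d_p$.

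This number is a product over $p$. Let $s_2'$ be the number of invariant subgroups $C_{p^2}$, and put $s_0=1$. The marking $(1)$ contributes $s_j$ to the factor for $p$. The marking $(2)$ contributes $s_1$ for $j=2$ and $s_1+s_2'$ for $j=3$. If $e_p=3$, then the markings $(4,b)$ contribute $1$ for $j=1$ and $s_1+z$ for $j=2$. For $j=3$, the markings $(3,U)$ and $(4,b)$ together contribute $s_2-s_2'+y$, and $(5)$ contributes $s_1$. In every case the total is $c_p$.

b) The same argument applies with $T=1$, using the second part of Proposition~\ref{propSys}. If $n$ is coprime to $6$, then every group of order $n$ is nilpotent-by-abelian by Lemma~\ref{lemM}.
\end{proof}

\subsection{Preparations for five primes}\label{secPrep}
We deduce Theorem~\ref{thmFive} from Theorem~\ref{thmMain}b) and the following lemma. The value $\GN(72)=50$ is taken from \cite{BEO}.

\begin{lemma}\label{lemExc}
Let $n\neq72$ be $p^3q^2$, or $p^3qr$ with $q<r$. The following disjoint families contain exactly the groups of order $n$ that are not nilpotent-by-abelian:
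\begin{itemize}
\item two groups if $n=p^3q^2$ and $p=2$;
\item three groups if $n=p^3qr$, $q=2$ and $r\mid(p^2-1)$;
\item one group if $n=p^3qr$, $q=3$, $3\mid(r-1)$ and $r\mid(p^3-1)$;
\item two groups $\Sym_4\ltimes C_r$ if $n=24r$;
\item three non-solvable groups of order $120$ and one of order $168$.
\end{itemize}
\end{lemma}
\begin{proof}
A non-abelian composition factor has order $12r$ or $24r$, so it is $A_5$ or $\PSL_2(7)$; this gives the last item. Now let $G$ be solvable with $G'$ not nilpotent. Then $X=G/C_G(V)$ is non-abelian for some chief factor $V$. As $V$ has dimension $2$ or $3$, it is absolutely irreducible.

If $|V|=q^2$, then $|X|=p^3$ and $p=2$. Each of $D_8$ and $Q_8$ has a unique faithful module $C_q^2$, which gives the first item. In all other cases $V$ is a $p$-group. If $p$ divides $|X|$, then $|V|=p^2$ and $X\geq\SL_2(p)$. Since $X$ is solvable and $|V||X|$ divides $n$, this forces $n=24r$ and $X\cong\Sym_3$. Then $C_G(V)=V\times C_r$ and $G=\Sym_4\ltimes C_r$, with two possible actions.

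If $p\nmid|X|$, then $X$ is non-abelian of order $qr$, and $G=X\ltimes P$ with $|P|=p^3$ and $X$ acting faithfully. By Lemma~\ref{lemCov} with $D=0$, these groups correspond to the $\Aut(X)$-orbits of faithful $X$-modules of order $p^2$ or $p^3$. The non-linear irreducible characters of $X$ have degree $q$ and form one orbit. They are realised over $\F_p$ if and only if $r\mid(p^q-1)$. So in this case there is one orbit for $q=3$. For $q=2$ there are three, since we may add the trivial module, the sign module, or neither.
\end{proof}

From now on, frames are as in Theorem~\ref{thmMain}b) and $e_p=3$. The $p$-frames of degree $0,1,2,3$ have total weight $1,1,2,3$, and their tori have order coprime to $p$. So, if the other frames are fixed, then
\begin{equation}\label{eqTot}
\sum\nolimits_{\FF_p}w(\FF_p)c_p=5+6s_1+2s_2+s_3+y+z.
\end{equation}
Suppose that the product of the other tori is $C_u\times C_v$, with trivial action of $\tau$. Then $z=(p-1)s_1$ and $y=(p^2+p)u_1v_1$. For $i\leq a+b$, the group $C_{p^a}\times C_{p^b}$ has $[1+\min(i,a,b,a+b-i)]$ subgroups of order $p^i$. Substituting these values turns \eqref{eqTot} into
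\begin{equation}\label{eqAB}
5+\fA(u)+\fA(v)+\fB(u,v).
\end{equation}

For a prime $x\ne p$ let $s_i(x)$ be the number of invariant subgroups of order $x^i$ in $\TT(\FF_p)$. Table~\ref{tab} lists these numbers for the $p$-frames of degree $2$ and $3$. There $t$ is a transposition, $c$ is a $3$-cycle, and each row carries the total weight of its frames. The entries are found as follows. If $\sigma\ne1$, then $\tau$ is a power of $\sigma$, so it acts as a power map and every subgroup is invariant. If $\sigma=1$, then $\tau$ permutes the factors of $C_{p-1}^{d_p}$, and the invariant cyclic subgroups are spanned by eigenvectors modulo $x$ or $x^2$. For $d_p=3$, duality shows that there are as many invariant planes as invariant lines.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{4pt}
\begin{tabular}{cccl|ll|cl}\toprule
&&&&\multicolumn{2}{c|}{$x$ odd}&\multicolumn{2}{c}{$x=2$}\\
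$d_p$&$(\sigma,\tau)$&weight&torus&$s_1(x)$&$s_2(x)$&$s_1(2)$&$s_2(2)$\\\midrule
2&$(1,1)$&$1/2$&$C_{p-1}^2$&$(x+1)\delta$&$\delta+(x^2+x)\varepsilon$&3&$1+6\varepsilon$\\
2&$(1,t)$&$1/2$&$C_{p-1}^2$&$2\delta$&$\delta+2\varepsilon$&1&$1+2\varepsilon$\\
2&$(t,\ast)$&$1$&$C_{p^2-1}$&$\delta+\w_{p+1}^x$&$\varepsilon+\w_{p+1}^{x^2}$&1&$1$\\
3&$(1,1)$&$1/6$&$C_{p-1}^3$&$(x^2+x+1)\delta$&$(x^2+x+1)(\delta+x^2\varepsilon)$&7&$7+28\varepsilon$\\
3&$(1,t)$&$1/2$&$C_{p-1}^3$&$(x+2)\delta$&$s_1(x)+(x^2+x+1)\varepsilon$&3&$3+8\varepsilon$\\
3&$(1,c)$&$1/3$&$C_{p-1}^3$&$(1+2\w_{x-1}^3)\delta$&$s_1(x)+(1+2\w_{x^2-x}^3)\varepsilon$&1&$1+\varepsilon$\\
3&$(t,\ast)$&$1$&$C_{p^2-1}\times C_{p-1}$&$(x+1)\delta+\w_{p+1}^x$&$\delta+(x^2+x)\varepsilon+\w_{p+1}^{x^2}$&3&$3+4\varepsilon$\\
3&$(c,\ast)$&$1$&$C_{p^3-1}$&$\w_{p^3-1}^x$&$\w_{p^3-1}^{x^2}$&1&$\varepsilon$\\\bottomrule
\end{tabular}
\medskip
\caption{The $p$-frames of degree $2$ and $3$, with $\delta=\w_{p-1}^x$ and $\varepsilon=\w_{p-1}^{x^2}$.}\label{tab}
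\end{table}

Write $\fS[\,\cdot\,]$ for the weighted sum over the rows of Table~\ref{tab}. Then $\fS[s_1(2)]=10$ and $\fS[s_2(2)]=8+18\w_{p-1}^4$. For odd $x$ we get $\fS[s_1(x)]=\fC(x)$ and
\[\fS[s_2(x)]=\tfrac16(x^2+4x+21+4\w_{x-1}^3)\delta+\tfrac16(x^4+x^3+13x^2+12x+17+4\w_{x^2-x}^3)\varepsilon+2\w_{p+1}^{x^2}+\w_{p^3-1}^{x^2}.\]
The first summand here counts the non-cyclic subgroups. It gives rise to the following convention, which is part of the statement of Theorem~\ref{thmFive}a): in the formula for odd $p$ and $q$, the term written $2\fC(q)$ stands for the whole contribution of the elementary abelian $q$-groups, namely
\begin{equation}\label{eqEA}
2\,\fS[s_1(q)]+\tfrac16(q^2+4q+21+4\w_{q-1}^3)\w_{p-1}^q=\tfrac12(q^2+10q+27+4\w_{q-1}^3)\w_{p-1}^q+4\w_{p+1}^q+2\w_{p^3-1}^q.
\end{equation}
This exceeds twice the value of $\fC(q)$ when $q\mid(p-1)$. The formula is written out in full in \eqref{eqFull}.

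\subsection{The groups of order $p^3q^2$}

\begin{proof}[Proof of Theorem~\ref{thmFive}{\rm a)}]
Let $n\ne72$. We split the sum in Theorem~\ref{thmMain}b) according to $d_q$.

\smallskip\noindent\emph{{\bf Case 1:} $d_q=2$.} Here $c_q=1$. There are four $q$-frames, each of weight $1/2$, and we evaluate \eqref{eqTot} for each. Put $u=q-1$. By \eqref{eqAB}, the frame $(1,1)$ gives $5+2\fA(u)+\fB(u,u)$, and $(t,1)$ gives $5+\fA(q^2-1)$. The frame $(t,t)$ gives the same as $(t,1)$, except that $z$ drops from $p-1$ to $0$ if $p$ is odd and divides $q+1$. For the frame $(1,t)$ we have
\[(s_1,s_2,s_3,y,z)=\begin{cases}(2u_1,\ u_1+2u_2,\ 2u_2+2u_3,\ (p+1)u_1,\ (p-1)u_1)&(p>2)\\(1,\ 1+2u_2,\ u_2+4u_3,\ 2,\ 1)&(p=2).\end{cases}\]
For $p=2$ the weighted sum is $40+10\w_{q-1}^4+8\w_{q-1}^8$. For $p>2$ it is $10$ plus the last two lines of \eqref{eqFull} below. If $q=2$, then this equals $10+7\w_p^3$.

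\smallskip\noindent\emph{{\bf Case 2:} $d_q<2$.} Here $c_q=s_1(q)$ for $d_q=1$, and $c_q=s_1(q)+s_2(q)$ for $d_q=0$. If $d_p=3$, then $c_p=1$. If $d_p\leq2$ and $c_q\ne0$, then $q\mid(p^2-1)$, so $p\nmid(q-1)$ because $n\ne72$. In this situation $c_p=1$ for $d_p=2$ and $c_p=0$ for $d_p<2$. So this case contributes $2\fS[s_1(q)]+\fS[s_2(q)]$.

\smallskip
By Lemma~\ref{lemExc}, two further groups have to be added if $p=2$. This gives the formulas for even $n$. For odd $n$ we obtain, using \eqref{eqEA},
\begin{equation}\label{eqFull}
\begin{aligned}
\GN(p^3q^2)={}&10+\tfrac12(q^2+10q+27+4\w_{q-1}^3)\w_{p-1}^q+4\w_{p+1}^q+2\w_{p^3-1}^q\\
&+\tfrac16(q^4+q^3+13q^2+12q+17+4\w_{q^2-q}^3)\w_{p-1}^{q^2}+2\w_{p+1}^{q^2}+\w_{p^3-1}^{q^2}\\
&+\tfrac12(2p^2+11p+31)\w_{q-1}^p+\tfrac12(2p^2+3p+11)\w_{q-1}^{p^2}+\tfrac12(p^3+p^2+4)\w_{q-1}^{p^3}\\
&+\tfrac12(p+11)\w_{q+1}^p+2\w_{q+1}^{p^2}+\w_{q+1}^{p^3}.
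\end{aligned}
\end{equation}
This is the form of the third item of Theorem~\ref{thmFive}a) that should be used for evaluation.
\end{proof}

\subsection{The groups of order $p^3qr$}\label{secp3qr}

\begin{proof}[Proof of Theorem~\ref{thmFive}{\rm b)}]
\emph{{\bf Case 1:} $d_q=d_r=1$.} Here $c_q=c_r=1$, and we obtain \eqref{eqAB} with $u=q-1$ and $v=r-1$.

\smallskip\noindent\emph{{\bf Case 2:} $d_r=0$.} Since $r>q$, we have $c_r=s_1(r)$. Also $c_q=1$ for $d_q=1$ and $c_q=s_1(q)$ for $d_q=0$. If $d_p\leq2$ and $c_r\ne0$, then $q<r\leq p+1$, so $p\nmid(q-1)$. As before, only the frames in Table~\ref{tab} contribute, each with $c_p=1$. The total is $\fS[s_1(r)(1+s_1(q))]$. This equals $\fC(r)+\fD$ for $q>2$, and for $q=2$ it equals
\[\tfrac13(4r^2+28r+48+4\w_{r-1}^3)\w_{p-1}^r+6\w_{p+1}^r+2\w_{p^3-1}^r.\]

\noindent\emph{{\bf Case 3:} $d_r=1$ and $d_q=0$.} Now $\TT=\TT(\FF_p)\times C_{r-1}$ and $c_r=1$. An invariant subgroup of order $q$ either lies in $\TT(\FF_p)$, or $q\mid(r-1)$ and it is the graph of a $\Gamma$-homomorphism from the trivial module $C_q$ to $\TT(\FF_p)$. By Lemma~\ref{lemMod}, the weighted sum of $c_q$ over the $p$-frames of degree $d$ is therefore $g_d=\nu_d+\w_{r-1}^q\mu_d$. Here $\nu_d$ is the weighted sum of $s_1(q)$, and $\mu_d$ is the number of $C_q$-modules of order $p^d$. With $v=r-1$, this case contributes
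\[g_3+(1+v_1)g_2+\big((p+1)v_1+v_2\big)g_1+(2v_1+v_2+v_3)g_0.\]
If $\F_pC_q$ has $k_i$ irreducible modules of dimension $i$, then Section~\ref{secCov} gives
\[\mu_0=1,\quad\mu_1=k_1,\quad\mu_2=\tfrac12k_1(k_1+3)+k_2,\quad\mu_3=\tfrac16k_1(k_1+1)(k_1+8)+k_1k_2+k_3.\]
For $q=2$ this yields $(g_0,g_1,g_2,g_3)=(1,3,8,17)$. For $q>2$ we substitute
\begin{gather*}
k_1=1+(q-1)\w_{p-1}^q,\qquad k_2=\tfrac12(q-1)\w_{p+1}^q,\qquad k_3=\tfrac13(q-1)(\w_{p^3-1}^q-\w_{p-1}^q),\\
\nu_0=0,\qquad\nu_1=\w_{p-1}^q,\qquad\nu_2=\tfrac12(q+5)\w_{p-1}^q+\w_{p+1}^q,\qquad\nu_3=\fC(q)-\nu_2.
\end{gather*}
The result is $\fC(q)$ plus the second, third and fourth lines of the claimed formula.

\smallskip
Adding the three cases and the groups of Lemma~\ref{lemExc} completes the proof. For $n=120$ and $n=168$ the general formula counts the $44$ and $56$ solvable groups.
\end{proof}

\section{Evaluation and examples}\label{secE}

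\subsection{Finiteness of the data}
Although there are infinitely many non-solvable cores, their frames come from a finite list.

\begin{proof}[Proof of Corollary~\ref{corPORC}]
Let $T$ be a non-solvable core with triple $(L,K,\psi)$. Every subgroup of index at most $3$ contains $L$. Suppose that a character $\theta$ in a $p$-frame is nontrivial on $L$.

If $p\nmid|L|$, then $L$ has an ordinary irreducible character of degree $2$ or $3$. By the classification of the finite linear groups of these degrees \cite{Bli}, the group $L$ is $A_5$, $\SL_2(5)$, $\PSL_2(7)$ or $3.A_6$, and so $|T|$ divides $7560$. If $p$ divides $|L|$, then $\theta(1)=e_p=2$ and $p^2\nmid|L|$. Dickson's list of subgroups \cite[II.8.27]{Hup} then gives $L=\SL_2(p)$. In this case $|K|$ is odd and $T=L\times K$. Thus $\theta$ is the product of a linear character of $K$ and the natural character of $L$, and the latter is invariant under $\sigma$ and $\Aut(L)$.

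All other frames are frames of $K$, and Lemma~\ref{lemCore} describes the automorphisms that act on them. So, apart from the natural character of $\SL_2(p)$, the frames of all cores are determined by the ordinary characters and automorphisms of finitely many groups of order dividing $7560$. The action of $\sigma$ on these characters depends only on $p$ modulo $7560$. In particular, the number of $p$-frames is absolutely bounded. By Lemma~\ref{lemCore}, so is $|\Out(T)|$, and there are $O(k)$ cores. This gives the bound $C^k$.

The listed data determine the types of the cores, the exponents $e_p$ and the frames. They also determine the multiplicities in Lemma~\ref{lemTorus}. Indeed, these depend only on $p$ modulo $3$, on the powers $p^i$ with $i\leq3$ that divide $q\pm1$ and $q^2+q+1$, and on which primes $q$ of order $3$ modulo $p$ are congruent to each other modulo $p$. For fixed multiplicities, $c_p$ is a polynomial in $p$.
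\end{proof}

\subsection{Examples}

\begin{example}
Let $n=2p^2r$ with $r\geq5$ and $r\mid(p-1)$. The only core is $T=C_2$, and $c_p=0$ unless $d_p=2$. There are two $r$-frames of degree $1$ and one of degree $0$, so each $p$-frame of degree $2$ contributes its weight times $2+s_1(r)$. Let $(\sigma,\tau)$ run through $(1,1),(1,t),(t,1),(t,t)$. The frames on which $T$ acts trivially have total weights $2,1,1,1$ and $s_1(r)=r+1,2,1,1$. The frames on which $T$ swaps the two points have weight $1/2$ and $s_1(r)=2,2,1,1$. Their contractions have weight $-1/2$ and $s_1(r)=1$. Hence $\GN(n)=10+(2r+6)+3-2=2r+17$, in agreement with \cite[Theorem 2.1d)]{DEP}.
\end{example}

\begin{example}
The cores for $n=168$ are $\PSL_2(7)$, the fifteen groups of order $24$, and $C_3$. For $T=C_3$ there are $18$ uncontracted $2$-frames if $\alpha=1$, and $6$ if $\alpha$ is the inversion. Each has torus $C_7$, while its contraction has trivial torus, so the two together contribute $1/6$. This core therefore accounts for $(3+1)/2=2$ groups. These are $C_3\times(C_7\ltimes C_2^3)$ and $(C_3\ltimes C_7)\ltimes C_2^3$.
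\end{example}

Evaluated by hand, Theorem~\ref{thmFive} gives $45$, $52$, $44$, $56$ groups of order $108$, $200$, $392$, $500$, and $39$, $30$, $40$, $61$, $60$, $51$ groups of order $264$, $270$, $280$, $312$, $378$, $440$. These are the known values, see \cite{BEO}. We have not implemented Theorem~\ref{thmMain}a), and we do not tabulate the frames of the individual cores. Orders divisible by a fourth power are not covered; they would require an analogue of Lemma~\ref{lemCov} for groups of order $p^4$.

\end{document}
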